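\documentclass[11pt]{article}
\usepackage{a4}
\usepackage[american]{babel}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Compact homogeneous Lorentz spaces that are Ricci-flat but not flat}
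\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
F.~G\"unther proved that a Ricci-flat compact homogeneous Lorentz space is flat unless its isometry group is compact, and he left open whether it is always flat. M.~Boucetta recently stated this as a conjecture and proved it in dimensions up to six. We show that the conjecture is false: there is a compact simply-connected homogeneous Lorentzian manifold that is Ricci-flat and not flat. It is homogeneous under a product of special unitary groups. Consequently, non-flat Ricci-flat compact homogeneous Lorentz spaces exist in all sufficiently large dimensions.
\end{abstract}

\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex}

\section{Introduction}

The purpose of this paper is to decide whether Ricci-flat compact homogeneous Lorentzian manifolds have to be flat. In the Riemannian case they do, even without compactness \cite{AK75}.

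Building on the structure theory of Zeghib \cite{Ze98}, G\"unther \cite[Theorem~8 and Corollary~3.1]{Gu15} showed that a non-flat Lorentzian example must have a compact isometry group, and he raised the question of existence. Boucetta \cite{Bo26} conjectured that there are no such examples, and in particular that no homogeneous space of a compact semisimple group carries an invariant Ricci-flat Lorentzian metric. He proved this up to dimension six and outlined a proof in dimension seven. An invariant Lorentzian Einstein metric with non-zero constant is known on $\SU(3)$, see \cite{GLP09,Co21}. Our Theorem~\ref{th:main} disproves both conjectures of \cite{Bo26}.

Section~\ref{sec:basics} collects the facts on scalar curvature and on representations that we need. The main theorems are stated in Section~\ref{sec:main}. The proof of Theorem~\ref{th:main} has an arithmetic part and a geometric part.

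The arithmetic part is Theorem~\ref{th:closing}, proved in Section~\ref{sec:closing}. By scale invariance, the equation $\mathrm{Ric}=0$ for invariant metrics is overdetermined, and compact homogeneous spaces have no continuous moduli. We therefore allow some Ricci curvature along a central torus and cancel it by bundles over two-spheres, as in the torus bundles of Wang and Ziller \cite{WZ90}. These bundles supply only rational parameters. We obtain exact cancellation at an algebraic point all of whose conjugates are under control. The use of Jacobians to place the conjugates of a point goes back to work on Skolem problems, see \cite{MB89}.

The geometric part is Theorem~\ref{th:family}, proved in Section~\ref{sec:family}. We start with a Lorentzian metric on $\SU(3)\times(S^2)^3$ whose Ricci tensor is positive definite and trace-free. Such a tensor can be cancelled by waves of high frequency, an idea due to Isaacson \cite{Is68} and Burnett \cite{Bu89}. Our waves are equivariant metrics on flat Kaluza--Klein fibers, so they live on a contraction of a compact group. In order to undo the contraction, we arrange that two one-forms on the base are almost harmonic. Their resonance absorbs the positive curvature of the compact fibers.

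\section{Homogeneous spaces and representations of compact groups}\label{sec:basics}

\subsection{Notations and scalar curvature}

Lorentzian metrics have signature $(-,+,\ldots,+)$. We write $[l]:=l(l+1)$.

Let $G$ be a compact Lie group, $H$ a closed subgroup, $\mathfrak g=\mathfrak h\oplus\mathfrak m$ a reductive decomposition, and $B$ the Killing form. For an invariant metric $g$ with orthonormal basis $(v_i)$ of $\mathfrak m$ and signs $\epsilon_i$,
\begin{equation}\label{eq:scal}
\scal(g)=-\frac12\sum_i\epsilon_iB(v_i,v_i)-\frac14\sum_{i,j}\epsilon_i\epsilon_j\,g([v_i,v_j]_{\mathfrak m},[v_i,v_j]_{\mathfrak m}),
\end{equation}
and $d\scal_g=-\langle\mathrm{Ric},\cdot\rangle_g$, see \cite[4.17 and 7.39]{Be87}. These identities are rational in $g$, so they hold in any signature. Thus, the Ricci-flat metrics are the critical points of $\scal$. If $g$ is fixed by a compact group of automorphisms of $(\mathfrak g,\mathfrak h)$, it suffices to test variations that are fixed as well.

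\begin{definition}
Let $q_1,\ldots,q_b\in\mathfrak m$ be central in $\mathfrak g$. An invariant Lorentzian metric $g$ is a \emph{partial solution} if the $q_a$ are pairwise orthogonal, $X_a:=g(q_a,q_a)>0$, and $d\scal_g=\sum_aF_a\,dX_a$ for some $F\in\R^b$.
\end{definition}

By homogeneity, $\scal=-F\cdot X$ at a partial solution. Hence, a curve of partial solutions gives an admissible curve in the following sense.

\begin{definition}
A smooth curve $(X(\tau),F(\tau))$ in $\R_+^b\times\R^b$ is \emph{admissible} if $(F\cdot X)'=-F\cdot X'$. A \emph{potential} is a function $R(X)=\sum_tC_t/(t\cdot X)$ with all $C_t>0$, where $t$ runs through a finite subset of $\R_{\ge0}^b\setminus\{0\}$ on which no non-zero cubic form vanishes identically. An admissible curve is \emph{osculating} if $X'(0)\notin\R X(0)$ and, for some potential $R$, the covector $\varrho:=F+dR_X$ satisfies $\varrho=O(\tau^2)$ and $\varrho\cdot X=O(\tau^4)$.
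\end{definition}

\subsection{Representations appearing in the construction}\label{par:reps}

Let $e_1,\ldots,e_8\in\su(3)$ be such that the $2ie_k$ are the Gell-Mann matrices. For $z'=(z_1,\ldots,z_4)$, we consider the left-invariant metric on $\SU(3)$ with inverse
\[z_1(e_4^2+e_5^2+e_6^2+e_7^2)+z_2(e_1^2+e_2^2)+z_3e_3^2+z_4e_8^2.\]
Let $T$ be the diagonal torus, $T_4$ the group of its elements with central fourth power, and $r:=\exp(\pi e_2)$. Weights in the root lattice are triples $k\in\Z^3$ with sum zero, and $r$ exchanges $k_1$ and $k_2$.

The irreducible module $V_\lambda$ has a Gelfand--Tsetlin basis \cite{Mo06}. Its vectors are labeled by their weight $k$ and their spin $I$ under $e_1,e_2,e_3$, where $(I-k_3/2,-I-k_3/2)$ interlaces $\lambda$. They are eigenvectors of the Laplacian, with eigenvalue
\[z_1\bigl(C_\lambda-[I]-\tfrac34k_3^2\bigr)+z_2\bigl([I]-I_3^2\bigr)+z_3I_3^2+\tfrac34z_4k_3^2 .\]
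Here, $I_3=(k_1-k_2)/2$ and $C_\lambda$ is the Casimir constant. We call this rational linear function of $z'$ the \emph{form} of the vector.

For a Hermitian matrix $\Xi=\sum\Xi_k\,2ie_k$, put $\mathrm{sq}(\Xi):=(\Xi_4^2+\ldots+\Xi_7^2,\Xi_1^2+\Xi_2^2,\Xi_3^2,\Xi_8^2)$. Let $\mathcal C$ be the open cone of those $\phi\in\R_+^4$ for which each $\Xi$ with $\mathrm{sq}(\Xi)=\phi$ has the following property: $-\Xi/\Xi_{33}$ has operator norm less than $2$, and it has distance less than $1/10$ from $\mathrm{diag}(2,-1,-1)$ or $\mathrm{diag}(-1,2,-1)$.

\begin{lemma}\label{lem:waves}
Fix a non-empty open subcone of $\mathcal C$ and a parity. There are arbitrarily large $\lambda$, an irreducible $\SU(3)$-module $E'$, and four Gelfand--Tsetlin vectors in $V_\lambda$ whose forms are linearly independent and lie in the subcone, such that the following hold for each of these vectors $v$ and its weight $k$.
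\begin{enumerate}
\item $V_\lambda$ and $V_\lambda^*\not\cong V_\lambda$ each occur exactly once in $\End E'$.
\item $k/4$ is primitive in the root lattice, and $k_3/4$ has the given parity.
\item All weights $k'$ of $\End E'$ satisfy $|k_3'|+1<2|k_3|$. Those in $\Z k+\Z rk$ with $k_3'=\pm k_3$ are $\pm k$ and $\pm rk$.
\item The vectors in $\End E'$ that are fixed by $T_4$ and $r$ and whose form is a non-zero multiple of that of $v$ are spanned by $v+rv$ and its adjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a generic $\Xi$ with $\mathrm{sq}(\Xi)$ in the subcone. Identify the root lattice with the Eisenstein integers. By Hecke's theorem \cite{He20}, every open sector contains infinitely many elements of prime norm. So we can take $\lambda$ asymptotically proportional to the spectrum of $\Xi$ such that $\lambda+(1,0,-1)$ has prime norm. The diagonal of $\Xi$ and the spectrum of its upper $2\times2$ block give an interior point of the rescaled Gelfand--Tsetlin polytope. Labels satisfying (ii) become dense near this point, and we choose four of them with independent forms.

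Write $\lambda=(m,0,-m)-n\alpha$ with a simple root $\alpha$ and $0\le n\le m/2$. Let $E'$ have Dynkin labels $(\lfloor m/2\rfloor,\lceil m/2\rceil)$. The multiplicities in (i) then follow from the Clebsch--Gordan rule for the $\mathfrak{sl}_2$ of $\alpha$. All entries of weights of $\End E'$ are at most $m=\max|\lambda_i|$ in modulus, so the definition of $\mathcal C$ gives (iii) and $V_\lambda^*\not\cong V_\lambda$.

A vector in (iv) whose form is $\theta^2$ times that of $v$ has weights among $\pm\theta k,\pm\theta rk$. By (ii), $\theta$ is an integer, and by (iii), $\theta^2=1$. So $C_\lambda$ and $I$ are those of $v$. Since the norm is prime, the module is $V_\lambda$ or $V_\lambda^*$. In each of them, interlacing allows only one sign of $k_3$.
\end{proof}

The endomorphisms of the $\SU(2)$-module of spin $e$ decompose into modules $\mathfrak t^l$ of spin $l=0,\ldots,2e$. Let $Y_l\in\mathfrak t^l$ be Hermitian of weight zero. It is a discrete Chebyshev polynomial in the weight, and after rescaling it tends to the Legendre polynomial $P_l$ as $e\to\infty$. For fixed even $l$ and large $e$, it follows that
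\begin{equation}\label{eq:trace}
\tr(Y_lY_j^2)\ne0\quad\text{if $j\ge l/2$ is fixed, or if $j=2e$.}
\end{equation}
In the first case, we use $\int P_lP_j^2>0$. In the second case, the entries $\binom{j}{i}^2$ of $Y_j^2$ concentrate in the middle, and $P_l(0)\ne0$. Moreover, for fixed $j>0$ and $x$ running through an orthonormal basis of $\su(2)$,
\begin{equation}\label{eq:comm}
0<\sum\nolimits_x\|[Y_j,x\cdot Y_j]\|^2/\|Y_j^2\|^2\longrightarrow0\qquad(e\to\infty).
\end{equation}

\subsection{Basic lemmas}

\begin{lemma}\label{lem:gap}
Given finitely many numbers $\theta>0$, there are $c>0$ and arbitrarily large $j$ of either parity such that $\operatorname{dist}(\theta(2j+1),\Z)\ge c$ for all the non-integer $\theta$, and
\[\bigl|[l]/[j]-\theta^2\bigr|\ge c/j\quad\text{for all $\theta$ and all integers $0\le l\le2j$, unless $\theta=1$ and $l=j$.}\]
\end{lemma}
\begin{proof}
Let $2j+1$ run through a progression that is prime to the denominators of the rational $\theta$, and use equidistribution for the irrational ones. The second assertion follows from $4([l]-\theta^2[j])=(2l+1)^2-\theta^2(2j+1)^2+\theta^2-1$.
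\end{proof}

\begin{lemma}\label{lem:normalizer}
Let $E=E^0\otimes\ldots\otimes E^m$ be an irreducible module of $K=\SU(3)\times\SU(2)^m$. Let $\mathfrak j\subset\su(E)$ be a submodule with complexification $\mathfrak a_0\otimes\ldots\otimes\mathfrak a_m$, where $\mathfrak a_0$ is an adjoint module and $\mathfrak a_i=\mathfrak t^{l_i}$ with fixed $l_i>0$. If all $E^i$ are large, then the normalizer of $\mathfrak j$ in $\su(E)$ is $\mathfrak k$.
\end{lemma}
\begin{proof}
A non-trivial submodule of $\End E^i$ that is closed under adjoints generates $\End E^i$. Indeed, the algebra it generates is invariant, hence simple, and $E^i$ is not a tensor product of two non-trivial modules.

An irreducible submodule of the complexified normalizer has the form $\mathfrak y_0\otimes\ldots\otimes\mathfrak y_m$. Suppose that $\mathfrak y_i$ and $\mathfrak y_{i'}$ are non-trivial, $i<i'$. Then $\mathfrak y_{i'}\mathfrak a_{i'}\not\subset\mathfrak a_{i'}$, since $\mathfrak a_{i'}$ is not an ideal. Let $\hat{\mathfrak y},\hat{\mathfrak a}$ be the products with the $i$th factor omitted. We find $\hat y\in\hat{\mathfrak y}$, $\hat a\in\hat{\mathfrak a}$, and a functional vanishing on $\hat{\mathfrak a}$ but not on $\hat y\hat a$. Applying it to $[y\otimes\hat y,a\otimes\hat a]$ gives $ya=c\,ay$ for all $y\in\mathfrak y_i$, $a\in\mathfrak a_i$. So $\ker y$ is $\mathfrak a_i$-invariant, which is absurd for a highest weight vector $y$. It remains to treat a single factor. There, the normalizer acts faithfully on $\mathfrak a_i$.

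For $\SU(2)$, we have $\mathfrak t^{2l-1}\subset[\mathfrak t^l,\mathfrak t^l]$ if $2l-1\le2e$, as one sees by bracketing the two highest weight vectors of the string $\mathfrak t^l$. So a normalizer larger than $\mathfrak t^1$ would have dimension greater than $2e$. For $\SU(3)$, a larger normalizer would be $\mathfrak{so}(8)$, since $\mathfrak{so}(8)/\su(3)$ is irreducible. But by Weyl's formula, irreducible modules grow at most with the third power of the highest weight for $\su(3)$, and at least with the sixth power for $\mathfrak{so}(8)$.
\end{proof}

\section{Main theorems}\label{sec:main}

\begin{theorem}\label{th:main}
There is a compact simply-connected Lorentzian manifold that is Ricci-flat, not flat, and homogeneous under a product of special unitary groups.
\end{theorem}

It follows from the next two theorems. We call $(G,H,q_1,\ldots,q_b)$ \emph{rational} if $G$ is connected, the $q_a$ belong to the integral lattice of its center, and $\mathfrak h$, $\mathfrak m$, and the $q_a$ are defined over $\Q$ for some rational form of $\mathfrak g$.

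\begin{theorem}\label{th:closing}
Let $(G,H,q_1,\ldots,q_b)$ be rational. Suppose that a connected real-analytic manifold of partial solutions contains an osculating curve, and that the map $[X_1:\ldots:X_b]$ has rank at least two on this manifold. Then, some bundle with fiber $G/H$ over $(S^2)^k$ carries a $G\times\SU(2)^k$-invariant Lorentzian metric that is Ricci-flat and not flat.
\end{theorem}

\begin{theorem}\label{th:family}
The hypotheses of Theorem~\ref{th:closing} can be satisfied with $G$ a product of three special unitary groups and a torus, and with $\mathfrak g=\mathfrak h+[\mathfrak g,\mathfrak g]$.
\end{theorem}

By the last condition, the semisimple part of $G\times\SU(2)^k$ is transitive on the resulting manifold. So its universal cover is compact, and Theorem~\ref{th:main} follows.

\begin{corollary}
In every sufficiently large dimension, there is a compact homogeneous Lorentzian manifold that is Ricci-flat and not flat.
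\end{corollary}
\begin{proof}
Take products with flat Riemannian tori.
\end{proof}

\begin{remark}
Thus, both alternatives in G\"unther's dichotomy occur. The dimension of our example is very large, and we do not estimate it.
\end{remark}

\section{From partial solutions to Ricci-flat metrics}\label{sec:closing}

\begin{lemma}\label{lem:osc}
Osculating curves form a $C^2$-open subset of the admissible curves. For an osculating curve and small $\tau\ne0$, the pair $(F(0),F(\tau))$ lies in the interior of the convex cone generated by the vectors $\bigl(t/(t\cdot X(0))^2,\,t/(t\cdot X(\tau))^2\bigr)$, $t\in\R^b_{\geq 0}\setminus\{0\}$.
\end{lemma}
\begin{proof}
For any coefficients $C_t$, we have $(\varrho\cdot X)'=-\varrho\cdot X'$. Fix a complement $Z$ of $\R X(0)$. Then, osculation is equivalent to the $2b$ equations
\begin{equation}\label{eq:osc}
\varrho=0,\qquad\varrho'|_Z=0,\qquad\varrho''\cdot X'-\varrho'\cdot X''=0\qquad\text{at }\tau=0,
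\end{equation}
which are affine in the $C_t$. The coefficients of $C_t$ are cubic forms in $t$ divided by $(t\cdot X)^4$. On the hyperplane $t\cdot X=1$, they become, up to factors, the $t_a$, the quadratic polynomials $(t\cdot X')(t\cdot v)$ for $v\in Z$, and a cubic polynomial with leading term $(t\cdot X')^3$. These are independent, so \eqref{eq:osc} has rank $2b$. This proves openness.

If $\varrho(0)=0$, Taylor expansion of $\varrho\cdot X=-\int_0^\tau\varrho\cdot X'$ gives
\[\varrho(\tau)\cdot\bigl(3X(\tau)-X(0)\bigr)=\tfrac16\tau^3(\varrho''\cdot X'-\varrho'\cdot X'')(0)+O(\tau^4).\]
So after division by powers of $\tau$, the system $\varrho(0)=\varrho(\tau)=0$ tends to \eqref{eq:osc}. For small $\tau$, it therefore has rank $2b$ and a positive solution.
\end{proof}

\begin{proposition}\label{prop:rational}
In the situation of Theorem~\ref{th:closing}, there is a partial solution with $F=\sum_tC_t\,t/(t\cdot X)^2$, where the sum is finite, the $C_t$ are positive rationals, and the entries of each $t$ are squares of non-zero rationals.
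\end{proposition}
\begin{proof}
\emph{A curve over $\Q$.} The equations of partial solutions are algebraic over $\Q$. The $\Q$-Zariski closure of the given manifold is irreducible. After renumbering, $X_2/X_1$ and $X_3/X_1$ are the first two of a system of \'etale coordinates, defined over $\Q$ on a Zariski-open set. By Lemma~\ref{lem:osc}, we can move the osculating curve into this set. All real points of the closure near the curve are partial solutions.

In these coordinates, choose a polynomial curve $c(\tau)$ over $\Q$ that approximates the $2$-jet of our curve at $0$. By interpolation, we can also require that for $\tau$ near $\sqrt{-1}$, the origin lies inside the triangle $1,c_1(\tau),c_2(\tau)\in\C$, with non-constant barycentric coordinates. The real lift of $c$ is osculating. It lies on a smooth projective curve $C$, irreducible over $\Q$, on which $\tau,X,F$ are rational functions. Let $O\subset C(\C)$ be the set of points with $\tau$ near $\sqrt{-1}$, with finitely many exceptional points removed. It meets every geometric component. Choose two nearby real points $P_1,P_2$ on the lift with the cone property of Lemma~\ref{lem:osc}.

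\emph{A divisor over $\Q$.} On a compact Riemann surface, every divisor class of large degree contains an effective divisor supported in a given open set, because sums of many open subsets cover the Jacobian. The class of $P_2-P_1$ lies in the identity component of the real Jacobian, so $P_2-P_1\sim D_1+\overline{D_1}$ for some divisor $D_1$. Let $D_0>0$ be a divisor over $\Q$ of large degree, and write $D_0-P_1-D_1\sim\sum Q_i$ with $Q_i\in O$. Then,
\[P_1+P_2+\sum(Q_i+\overline{Q_i})\in|2D_0|(\R).\]
In this linear system, any two of the $Q_i$ can be moved independently, and the members defined over $\Q$ are dense. So after a small change of all the points, the divisor is reduced and defined over $\Q$, and the barycentric coordinates belonging to the $Q_i$ are pairwise distinct. Let $A$ be its coordinate algebra over $\Q$. The factors of $A\otimes\R$ correspond to $P_1$, $P_2$, and the $Q_i$.

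\emph{The cone.} We claim that $F\in A^b$ lies in the interior of the convex cone in $A^b\otimes\R$ generated by the $t/(t\cdot X)^2\in A^b$, where $t$ is as in the statement and $t\cdot X$ is invertible. Consider a functional that is non-negative on these vectors. By density,
\[\sum_{i=1,2}\frac{u_i\cdot t}{(t\cdot X(P_i))^2}+\sum_i\operatorname{Re}\frac{v_i\cdot t}{\zeta_i(t)^2}\ge0,\qquad\zeta_i(t):=t\cdot X(Q_i),\]
for all $t\in\R_+^b$ off the poles, where $u_i\in\R^b$ and $v_i\in\C^b$ represent the functional. The kernels of the $\zeta_i$ are distinct subspaces of codimension two, and they meet $\R_+^b$. Near a generic point of $\ker\zeta_i$, the $i$th term of the second sum must be bounded below. Hence, $v_i$ vanishes on $\ker\zeta_i$, and the term is $\operatorname{Re}(a/\zeta_i+a'\overline{\zeta_i}/\zeta_i^2)$. This is odd and of degree $-1$ in $\zeta_i$, so $a=a'=0$. Thus, all $v_i$ vanish. By the choice of $P_1,P_2$, the functional is zero or positive on $F$, which proves the claim.

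Since $F$ and the generators are rational vectors, $F$ is a positive rational combination of generators. We evaluate this identity at $P_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:closing}]
Let $q=\sum n_aq_a$ with non-zero $n_a\in\Q$. Replace $G$ by $G\times\SU(2)$ and add to $\mathfrak h$ the circle generated by $e_3-q$, where $[e_1,e_2]=e_3$ in the new factor. This circle acts non-trivially only on the new tangent plane. So an invariant metric consists of an invariant metric $g$ on $G/H$ and a round metric of curvature $p$ on $S^2$. By \eqref{eq:scal}, the scalar curvature increases by $2p-\frac12g(q,q)p^2$. This is critical at $p=2/g(q,q)>0$, with value $2/g(q,q)$.

We repeat this for all $2^b$ choices of signs of the $n_a$. To first order in the off-diagonal entries $g(q_a,q_{a'})$, the total increase is $2^{b+1}/(t\cdot X)$ with $t_a=n_a^2$. By rescaling $n$ and repeating, we can add any positive rational multiple of $1/(t\cdot X)$. Adding $\sum C_t/(t\cdot X)$ from Proposition~\ref{prop:rational}, we obtain a critical point of the scalar curvature, that is, a Ricci-flat Lorentzian metric. By O'Neill's formula, a new tangent plane has sectional curvature $p-\frac34g(q,q)p^2=-p/2\neq0$.
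\end{proof}

\section{Construction of partial solutions}\label{sec:family}

We now prove Theorem~\ref{th:family}. The base metric is chosen in Paragraph~\ref{par:base}, and the contraction is described in Paragraph~\ref{par:contraction}. In Paragraphs~\ref{par:first} and~\ref{par:second}, we solve the contracted equations. In Paragraphs~\ref{par:fiber} and~\ref{par:end}, we return to the compact group. Parameters are fixed in the order in which they appear, and ``large'' and ``small'' refer to all earlier choices.

\subsection{The base metric}\label{par:base}

By \eqref{eq:scal}, the metric $z'$ on $\SU(3)$ has scalar curvature
\[\sigma=6z_1+2z_2+\sigma_0-\sigma_1-\sigma_2-\sigma_3,\qquad(\sigma_0,\sigma_1,\sigma_2,\sigma_3)=\Bigl(-\frac{3z_1^2}{4z_4},\frac{z_1^2}{2z_2},\frac{z_1^2}{4z_3},\frac{z_2^2}{2z_3}\Bigr).\]
Equivariant one-forms with values in the adjoint module are endomorphisms of $\su(3)$. Those fixed by $T$, $r$, and complex conjugation are diagonal, with entries $\beta_1,\ldots,\beta_4$ on the four blocks of the metric. They are coclosed, and
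\begin{align*}
|\beta|^2={}&4z_1\beta_1^2+2z_2\beta_2^2+z_3\beta_3^2+z_4\beta_4^2,\\
|d\beta|^2={}&z_1^2\bigl((2\beta_1-\beta_2)^2+\tfrac12(2\beta_1-\beta_3)^2+\tfrac32(2\beta_1-\beta_4)^2\bigr)+z_2^2(2\beta_2-\beta_3)^2\\
&+2z_1z_2\beta_2^2+(z_1+2z_2)z_3\beta_3^2+3z_1z_4\beta_4^2.
\end{align*}

\begin{lemma}\label{lem:su3}
There is a non-empty relatively compact open set $\Omega\subset\R_+^3\times\R_-$ on which the following are true:
\begin{enumerate}
\item $\sigma<0$ and $d\sigma\in\mathcal C$.
\item The equations $d^2\sigma(\dot z',\dot z')=d^3\sigma(\dot z',\dot z',\dot z')=0$ have a non-degenerate solution among the vectors $\dot z'=(z_1,0,xz_3,yz_4)$. The $(z_3,z_4)$-parts of $d\sigma$ and $d^2\sigma(\dot z',\cdot)$ are linearly independent.
\item The Laplacian has a simple eigenvalue $-\mu$ on the diagonal forms, with $\mu>9|\sigma|$. The function $\mu$ has degree four over $\C(z')$.
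\end{enumerate}
\end{lemma}
\begin{proof}
Take $t$ large and $(z_1,z_2,z_3)=(1,1/t,4/t^3)$, so that $(\sigma_1,\sigma_2,\sigma_3)=(t/2,t^3/16,t/8)$. Choose $z_4$ such that $\delta:=\sigma_0-\sigma_1-\sigma_2$ is negative and close to $0$.

(i) We have $\sigma=-t/8+O(1)$ and $d\sigma=\bigl(6+2\delta,\,2+t^2/4,\,4\sigma_2^2(1+2/t^2),\,4\sigma_0^2/3\bigr)$. If $\mathrm{sq}(\Xi)=d\sigma$, then $|\Xi_{33}|=4\sigma_0/3$, $|\Xi_3|=2\sigma_0-7t/8+O(1)$, and the off-diagonal part has norm at most $t/2+O(1)$. So $\|\Xi\|\le8\sigma_0/3-3t/8+O(1)$, and $d\sigma\in\mathcal C$.

(ii) The equations are
\begin{align*}
f_2&:=\sigma_0(1-y)^2-\sigma_1-\sigma_2(1-x)^2-\sigma_3x^2=0,\\
f_3&:=\sigma_0(1-y)^2y-\sigma_2(1-x)^2x-\sigma_3x^3=0.
\end{align*}
On the branch of $f_3=0$ through the origin, $f_2=\delta+\bigl(3\sigma_2(1-\sigma_2/\sigma_0)-\sigma_3\bigr)x^2+O(x^3)$. The coefficient of $x^2$ is positive, so there is a small simple zero. The logarithmic derivatives of $\partial_3\sigma$ and $\partial_4\sigma$ along $\dot z'$ are $2/(1+2t^{-2})-2x$ and $2-2y$, and these differ.

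(iii) We have $|d\beta|^2\ge\bigl((5/3+t/2)^{-1}-3|z_4|\bigr)\beta_4^2$ with $|z_4|\sim12/t^3$. So $|d\beta|^2$ is positive definite, while $|\beta|^2$ is Lorentzian. Hence, there is exactly one negative eigenvalue $-\mu$, and $\mu\ge t^2/7$.

The determinant of $|d\beta|^2-\lambda|\beta|^2$ has degree one in $z_4$. If it were reducible, some eigenvalue $\lambda$ at $z'=(1,1/2,1,z_4)$, $z_4>0$, would be independent of $z_4$. Differentiating gives $\lambda=3$ or an eigenvector with $\beta_4=0$. But the determinant does not vanish for $\lambda=3$. If $\beta_4=0$, the eigenvalue equations give $\beta_1=0$, $\beta_3=-2\beta_2$, and then both $\lambda=4$ and $\lambda=3$.
\end{proof}

From now on, $\beta$ denotes the eigenform for $-\mu$. Shrinking $\Omega$, we apply Lemma~\ref{lem:waves} with odd parity near $d\sigma$. Since $d\sigma(z')=\sigma<0$, we obtain $\lambda$, a module $E_0'$, and four independent forms that are less than $-\mu$ on $\Omega$.

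We multiply $\SU(3)$ by three two-spheres of curvatures $z_5,z_6,z_7$, called the \emph{common spheres}, and put $z=(z_1,\ldots,z_7)$. On a sphere of curvature $p$, the equivariant functions and one-forms of spin $l$ are $Y_l$, $dY_l$, and $*dY_l$, all with eigenvalue $[l]p$. The Weyl element acts by $(-1)^l$ on the first two and by $(-1)^{l+1}$ on the third. A form is called \emph{stationary} if it is invariant under right translation by $\exp(\R e_8)$. We only consider modules with trivial action of the center.

\begin{lemma}\label{lem:point}
There are an even $l>4$ and $z^0\in\Omega\times\R_+^3$ with
\begin{equation}\label{eq:point}
\sigma+2(z_5+z_6+z_7)=0,\qquad[l]z_5+6z_6+42z_7=\mu=[l]z_5+20z_6+6z_7,
\end{equation}
such that $7z_6=18z_7$ is the only rational linear relation among the coordinates of $z^0$, and such that the following holds. Consider the equivariant one-forms fixed by $T_4$ and $r$ that are stationary or whose $\SU(3)$-type occurs in $\End E_0'$. On them, the Laplacian has only two zero eigenvalues. These belong to $\beta$ times the functions of spins $(l,2,6)$ and $(l,4,2)$. The other eigenvalues stay away from zero near $z^0$.
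\end{lemma}
\begin{proof}
On stationary forms, the second-order part of the Laplacian is bounded below by a positive multiple of the Casimir constant, up to a constant. So only finitely many $\SU(3)$-types matter, independently of $l$. For large $l$, \eqref{eq:point} has a unique solution $(z_5,z_6,z_7)=(z_5,18u,7u)$, and it is positive because $\mu>9|\sigma|$. The functions $z_1,\ldots,z_4,\sigma,\mu$ are linearly independent. This gives the assertion on rational relations for generic $z'$, and it takes care of the forms along the spheres.

It remains to find the eigenvalues of forms along $\SU(3)$, with spins $l_5,l_6,l_7$, that vanish identically in $z'$. In that case, $-c\mu+c'\sigma$ is identically an eigenvalue on $\SU(3)$, where
\[[l_5]=c[l]+2c',\qquad18[l_6]+7[l_7]=402c+50c'.\]
Only finitely many pairs $(c,c')$, independent of $l$, give such eigenvalues. Choose $l$ by Lemma~\ref{lem:gap} for the numbers $\sqrt c$ with $c>0$. Since $(2l_5+1)^2=c(2l+1)^2+1-c+8c'$, either $c=0$, or $\sqrt c$ is a positive integer and $8c'=c-1$. In both cases, $c'\ge0$.

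By Lemma~\ref{lem:su3}~(iii), we may replace $-\mu$ by the smallest eigenvalue on diagonal forms of any Riemannian metric $z'$. This eigenvalue is at most $3z_1$, while $\sigma\to-\infty$ as $z_3\to0$. All Riemannian eigenvalues on one-forms are positive. Hence, $c'=0$ and $c=1$, and the spins are as claimed. At $z'=(1,1,1,1)$, the smallest eigenvalue is $3/2$, twice the Einstein constant, and it belongs only to Killing forms. The equivariant Killing forms in question are the identity of $\su(3)$ and the dual of $e_8$. The latter has a rational eigenvalue function. So the form is $\beta$.
\end{proof}

\subsection{The homogeneous space and its contraction}\label{par:contraction}

We add $b:=22$ \emph{private spheres} of curvatures $p_1,\ldots,p_b$. The resulting base is $N=K/L$, where $K=\SU(3)\times\SU(2)^{3+b}$ and $L$ is the maximal torus of $\SU(2)^{3+b}$. Below, we choose irreducible $K$-modules $E_0,E_1,E_2$. Every simple factor acts non-trivially on $E_0$, and the private factors act trivially on $E_1$ and $E_2$. Put
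\[\mathfrak g:=\bigoplus_{i=0}^2\su(E_i\oplus\C^{n_i})\oplus\bigoplus_{a=1}^b\R q_a,\qquad\bigoplus_{i=0}^2\su(E_i)=\mathfrak k\oplus V,\qquad P_i:=\mathrm{Hom}(\C^{n_i},E_i).\]
Here, $\mathfrak k$ is embedded diagonally and $V$ is its orthogonal complement for the trace form. Let $\mathfrak h$ be spanned by the centralizers $\mathfrak u(n_i)$ of the $\su(E_i)$, by the generators of $L$ in the common factors, and by the elements $e_3^{(a)}-q_a$, where $e_3^{(a)}$ is the generator in the $a$th private factor. With respect to orthonormal weight bases, these data are rational. Clearly, $\mathfrak g=\mathfrak h+[\mathfrak g,\mathfrak g]$.

Let $\Gamma_0$ be generated by $T_4$, $r$, and the Weyl elements of the $\SU(2)$-factors, where the $a$th private one also changes the sign of $q_a$. Let $\Gamma$ be generated by $\Gamma_0$ and complex conjugation, which acts on $\mathfrak k$ as the Chevalley involution and changes the signs of all $q_a$. This finite group preserves $\mathfrak h$, and all our metrics will be $\Gamma$-invariant.

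Such a metric is given by a base metric $(z,p)$, a scalar product $\gamma$ on $\R^b\oplus V$, Hermitian products $h_i$ on $E_i$, and a $V$-valued equivariant one-form $\alpha$ on $N$, the vectors $x+\alpha_x$ being orthogonal to the fiber. We rescale the fiber as follows. On $V$, we pull back by $s^{-1/2}\kappa^{1/2}$, where $s>0$ and $\kappa$ is a $K$- and $\Gamma$-invariant scalar product. We replace $h_i$ by $u_ih_i/s$ with $u_i>0$, and we write $q_a=\xi_a\hat q_a$. Having introduced these variables, we restrict to the \emph{slice} on which
\[\gamma(\hat q_a,\hat q_a)=1,\qquad\det h_i=1,\qquad d^*\alpha=0,\]
and the $K$-average of $\gamma|_V$ is the trace form. Thus, $X_a=\xi_a^2$. As $s\to0$, conjugation by small $L$- and $\Gamma$-fixed elements of $V$ becomes $\alpha\mapsto\alpha+dv$. So for small $s$, the condition $d^*\alpha=0$ loses no equations, provided that the Laplacian is invertible on these $v$.

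By \eqref{eq:scal}, the scalar curvature is a polynomial $\cL_0+\sqrt s\,\cL_1+s\cL_2+\ldots$ in $\sqrt s$, with
\begin{align}
\cL_0&=\scal_N-\tfrac14\sum g^{xy}\tr(\mathcal J_x\mathcal J_y)-\tfrac12|\mathcal F|_\gamma^2,\label{eq:L0}\\
\cL_1&=-\langle\mathcal F,[\alpha,\alpha]\rangle_\gamma-\sum g^{xy}\tr(\mathcal J_x\operatorname{ad}\alpha_y).\label{eq:L1}
\end{align}
Here, $x,y$ run through a basis of $\mathfrak k/\mathfrak l$, and $\mathcal J_x$ is the sum of the action of $x$ on the fiber $\R^b\oplus V\oplus\bigoplus P_i$ and its adjoint. Furthermore, $\mathcal F=d\alpha+\sum\xi_a\mathrm{vol}_a\otimes\hat q_a$ with $|\mathrm{vol}_a|^2=p_a^2$. Brackets are projected to the fiber and transported by $\kappa^{1/2}$. Both $\cL_0$ and $\cL_1$ are independent of $u$, and $\cL_0$ is independent of $\kappa$. The $n_i$ enter polynomially, so we may treat them as real parameters.

\subsection{Waves along the center}\label{par:first}

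Consider the four forms chosen for $E_0'$, and the first of them plus $6z_5$, $6z_6$, or $6z_7$. These seven forms are a basis of $(\R^7)^*$. We repeat each of them three times to get $\Delta_1,\ldots,\Delta_{21}$. Let $\Delta_b$ be the first form plus $[l]z_5+6z_6+20z_7$. All $\Delta_a$ are negative at $z^0$. Put $\widetilde\Delta_a:=\Delta_a$ for $a<b$ and $\widetilde\Delta_b:=\Delta_b+6\sum_{a<b}p_a$.

Let $E_0$ be the tensor product of $E_0'$, large modules of the common factors, and modules of spin $j_a/2$ of the private factors, with $j_a$ odd. Let $W_a\subset\su(E_0)$ be the real submodule with $\SU(3)$-type $V_\lambda\oplus V_\lambda^*$, with the common spins appearing in $\Delta_a$, and with spin $j_a$ on the $a$th private sphere. On the other private spheres, its spin is $0$ if $a<b$ and $2$ if $a=b$. It has multiplicity one in $V$. We call the other irreducible submodules of $V$ \emph{passive}.

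Conjugation inverts $\exp(\R e_8)$, so it acts as a reflection on the plane of Lemma~\ref{lem:waves}~(iv). Therefore, there is a unit vector $w_a=f_a\otimes Y\otimes\ldots\otimes Y\in W_a$, unique up to sign, that has eigenvalue $\widetilde\Delta_a+[j_a]p_a$ and for which $\hat q_a\otimes w_a$ is $\Gamma$-invariant. On $V_a:=\R\hat q_a\oplus W_a$, we put
\begin{equation}\label{eq:wave}
\gamma=\exp\bigl(2A_a(\hat q_a\otimes w_a+w_a\otimes\hat q_a)\bigr),
\end{equation}
up to the rescaling of the two summands that brings it into the slice. All other fiber metrics are taken $K$-invariant.

The second term of \eqref{eq:L0} is the energy of an equivariant map into the space of scalar products. As $A_aw_a$ varies, \eqref{eq:wave} sweeps out a totally geodesic hyperbolic space, on which the energy is exactly quadratic in $\sinh(A_a)w_a$. For $\xi=0$ and $\alpha=0$,
\begin{equation}\label{eq:hyp}
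\cL_0=\sigma+2(z_5+z_6+z_7)+2\sum p_a-2\sum\sinh^2(A_a)\,(\widetilde\Delta_a+[j_a]p_a).
\end{equation}
So $\cL_0$ is critical in all variables but $z$ if
\[p_a=-\widetilde\Delta_a/[j_a],\qquad\sinh^2A_b=1/[j_b],\qquad\sinh^2A_a=c_0/[j_a]\quad(a<b),\]
where $c_0:=1-6/[j_b]$. The critical value $S_0(z)$ differs from $\sigma$ by a linear function.

Let $U_1$ be the adjoint module of $\SU(3)$ tensored with the common spins $(l,2,6)$. Let $U_2$ be the adjoint module tensored with the common spins $(l,4,2)$ and with spin $2$ on all private spheres. The forms $\beta\otimes Y\otimes\ldots\otimes Y$ with values in $U_1$ and $U_2$ are called \emph{resonant}. Denote their eigenvalues by $m_1(z)$ and $m_2(z)$.

\begin{proposition}\label{prop:first}
There are $j_1\ll\ldots\ll j_b$ and a point $z^*$ near $z^0$ with $S_0=m_1=m_2=0$ such that the following are true:
\begin{enumerate}
\item Consider the variables $p$, the components of $\gamma$ with an argument in some $V_a$, and the components of $\alpha$ of a type occurring in $\End E_0$. In these variables, the kernel of the Hessian of $\cL_0$ on the slice consists of resonant forms. The Laplacian is invertible on invariant functions of the non-trivial types occurring in $\End E_0$.
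\item If $a$ runs through one of the seven triples with equal $\Delta_a$, the $l_a\le2j_a$ are even, and the points $([j_a],[l_a])$ are collinear, then the three $l_a$ are equal.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\xi=0$, the variables $\alpha$ and $\gamma$ decouple. By parity, there are no invariants in $V_a\otimes V_{a'}$ for $a\ne a'$, nor in $V_a\otimes U$ if $U$ is trivial on the $a$th sphere. In terms of $\Psi=\gamma^{-1/2}\dot\gamma\gamma^{-1/2}$, the second variation at \eqref{eq:wave} is a multiple of
\begin{equation}\label{eq:jacobi}
\sum g^{xy}\bigl(\langle\nabla_x\Psi,\nabla_y\Psi\rangle+\langle[N_x,\Psi],[N_y,\Psi]\rangle\bigr),
\end{equation}
where $N_x=\sinh(A)(\hat q\otimes xw+xw\otimes\hat q)$ and $\nabla_x-x=\pm(\cosh A-1)\operatorname{ad}(w\wedge xw)$. Since $\sum g^{xy}\langle xw,yw\rangle=0$, the parts $\hat q_a\otimes U$ split off and carry just the Laplacian. Up to a change of variables, so does $\hat q_a\otimes W_a$, because the energy is quadratic there.

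We add the private spheres one at a time. At each stage, we adjust $z_5,z_6,z_7$ such that the current versions of $S_0,m_1,m_2$ vanish. With the current module $E_0$, we keep track of the following finite list of numbers:
\begin{itemize}
\item[(1)] the eigenvalues on $\Gamma_0$-invariant functions with values in $\End E_0\otimes\End E_0$;
\item[(2)] those with values in $\hat q_a\otimes\End E_0$;
\item[(3)] the eigenvalues on $\Gamma_0$-invariant one-forms with values in $\End E_0$;
\item[(4)] the eigenvalues of \eqref{eq:jacobi} on the invariants in $\R\hat q_a^2\oplus S^2W_a$ and in $W_a\otimes U$, where $U$ is a passive copy of any constituent of $\End E_0$;
\item[(5)] the eigenvalues on invariant functions with values in $\End E_0$, minus $\widetilde\Delta_a$, for the waves $a$ still to be added.
\end{itemize}
Some zeros are forced: the constants in (1), the plane of $w_a$ in (2) and (5), the rescalings and equivariant changes of basis in (4), and in (3) the resonant forms and the plane of $*_ad_aw_a$, where $d_a$ and $*_a$ refer to the $a$th sphere. We claim that there are no others. At the start, this follows from Lemmas~\ref{lem:point} and~\ref{lem:waves}~(iv), since each of the values $0,42,108,248$ of $18[l_6]+7[l_7]$ determines the even spins $l_6,l_7$.

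Now add a sphere with spin $j$ and curvature $p=|\widetilde\Delta|/[j]$. The old metric data move by $O(j^{-2})$. The numbers (1), (2), (3), and (5) are affine in the curvatures, and those in (4) are eigenvalues of symmetric matrices. So all old numbers move by $O(j^{-2})$. Apart from (4) for the new wave, each new number is an old one plus $[l']p$ with $l'\le2j$. A forced zero yields exactly $[l']p$ or $([l']-6)p$, and hence only forced zeros. For the other old numbers, we choose $j$ by Lemma~\ref{lem:gap}. The resulting numbers have modulus at least $c/j$, unless $l'=j$ and the old number equals $\widetilde\Delta$. Since $j$ is odd, this exception only concerns $\hat q\otimes\End E_0$ and forms $*dY_j$ on the new sphere. By (5), it yields only the forced zeros.

For the new wave, \eqref{eq:jacobi} differs from the Laplacian by a bilinear form bounded by $Cj^{-2}(\|\pi\Psi\|\|\Psi'\|+\|\Psi\|\|\pi\Psi'\|)$. Here, $\pi$ projects the factor $W$ to the weights $0,\pm1$ of the new sphere. Off the $K$-invariants, all eigenvalues of the Laplacian have modulus at least $c/j^2$. Those of size $O(j^{-2})$ have bounded spin $l'$ on the new sphere. For them, $\|\pi\Psi\|^2\le3\frac{2l'+1}{2j+1}\|\Psi\|^2$ by the symmetry of the Clebsch--Gordan coefficients. So for large $j$, \eqref{eq:jacobi} is non-degenerate off the $K$-invariants. This proves the claim. When adding the last member of a triple, we also apply Lemma~\ref{lem:gap} to the square roots of the finitely many positive slopes determined by the first two members. This gives (ii).

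It remains to consider the forced zeros. Conjugation reduces each of the planes to a line. The amplitudes $A_a$ pair non-degenerately with the $p_a$ by \eqref{eq:hyp}. The invariant $W_a$-valued one-forms are $\alpha=*_ad_aw'$ with $w'\in W_a$. For them, $|d\alpha|_\gamma^2=|d\alpha|^2+(\cosh2A_a-1)|\langle w_a,d\alpha\rangle|^2$, and $\langle w_a,d\alpha\rangle$ is a non-zero multiple of $\langle w_a,w'\rangle\mathrm{vol}_a$. So this form is non-degenerate.
\end{proof}

By the implicit function theorem, the critical point in $p$, $\gamma|_{V_a}$, and the $W_a$-components of $\alpha$ persists for $(z,\xi)$ near $(z^*,0)$. Its value is even in each $\xi_a$, so it is an analytic function $S(z,X)$, and $S(cz,X/c)=cS(z,X)$. The sign in the next lemma is the reason for introducing these waves.

\begin{lemma}\label{lem:sign}
$S(z,X)=S_0(z)+\sum X_aF_a^0(z)+O(|X|^2)$, where $F_a^0=p_a^2/(2\cosh2A_a)>0$. For $a<b$, the first-order change of $p_a$ is $-X_aF_a^0/([j_a]+2c_0)$.
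\end{lemma}
\begin{proof}
We use \eqref{eq:wave} without rescaling, so that $X=\xi^2\cosh2A$. To first order in $\xi$, $\alpha$ is a multiple of $*_ad_aw_a$. Then, $|d\alpha|^2=0$ and $\langle w_a,d\alpha\rangle=x\xi\,\mathrm{vol}_a$ for some $x$. Hence,
\[|\mathcal F|_\gamma^2=\xi^2p_a^2\bigl(\cosh2A+2x\sinh2A+x^2(\cosh2A-1)\bigr).\]
The bracket has the critical value $-1$, which gives the first assertion. For the second one, add $X_aF^0_a$ to \eqref{eq:hyp} and differentiate with respect to $A_a$.
\end{proof}

Until Paragraph~\ref{par:end}, we put $X_b=0$ and $X=(X_1,\ldots,X_{21})$. Then, $\alpha$ has no $W_b$-component, and $p_b=-\widetilde\Delta_b/[j_b]$ holds exactly. Since $dF_a^0$ is a non-zero multiple of $\Delta_a$, the map $X\mapsto d_zS$ is a submersion.

For a passive module $U$, the $U$-component of $\alpha$ is now weakly coupled with the components $V_a\otimes U$ of $\gamma$. For $U=U_\nu$, we extend $m_\nu$ analytically to $m_\nu(z,X)$ as the suitably normalized Schur complement of the resonant form in this block of the Hessian. By parity, $m_1$ does not depend on $X$.

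\subsection{Waves balancing the base}\label{par:second}

For a plane $\Pi\subset(\R^7)^*$, we define near $(z^*,0)$
\[\cW(\Pi):=\{(z,X):\ m_1=m_2=0,\ z\in\Pi^\perp,\ d_zS\in\Pi\},\qquad F:=d_XS.\]
On this set, $S=-F\cdot X$ and $dS=F\cdot dX$. So its curves with $X>0$ are admissible.

\begin{lemma}\label{lem:plane}
For some $\Pi$, the set $\cW(\Pi)$ is cut out transversally and contains an osculating curve. Moreover, the $(z_3,z_4)$-projection is injective on $\Pi$, with a bound independent of the $j_a$.
\end{lemma}
\begin{proof}
Let $R$ be a potential containing all terms $1/X_a$. The function $F^0\cdot X+R(X)$ has a non-degenerate minimum on $\R_+^{21}$. Substituting $\varepsilon X$ for $X$, we see that $S+\varepsilon^2R$ has a critical point $X(z)>0$ of size $\varepsilon$. Its value $\mathcal G(z)=S_0(z)+O(\varepsilon)$ is analytic in $(z,\varepsilon)$ and homogeneous of degree one in $z$. For small $\varepsilon$, and with $m_\nu$ evaluated at $X(z)$, we can solve
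\[\mathcal G=m_\nu=0,\qquad d\mathcal G(\dot z)=dm_\nu(\dot z)=0,\qquad d^2\mathcal G(\dot z,\dot z)=d^3\mathcal G(\dot z,\dot z,\dot z)=0.\]
Indeed, the first three equations determine $z_5,z_6,z_7$, the next three determine $\dot z_5,\dot z_6,\dot z_7$, and the last two are handled by Lemma~\ref{lem:su3}~(ii). Let $\Pi$ be spanned by $d\mathcal G$ and $d^2\mathcal G(\dot z,\cdot)$. Then, $z,\dot z\in\Pi^\perp$, and the last assertion also follows from Lemma~\ref{lem:su3}~(ii).

The equations $d_zS\in\Pi$ can be solved by varying $X$. Up to $O(\varepsilon)$, $\Pi^\perp$ contains a plane of $(z_5,z_6,z_7)$-directions. Along it, $d_zS$ is constant and $(m_1,m_2)$ has rank two. This gives transversality.

Take a curve $z(\tau)$ in $\Pi^\perp$ with tangent $\dot z$. Then, $(z(\tau),X(z(\tau)))$ satisfies the equations of $\cW(\Pi)$ up to $O(\tau^2)$, and we correct it by $O(\tau^2)$ so that it satisfies them exactly. Along the corrected curve, $F+\varepsilon^2dR=O(\tau^2)$ and $S+\varepsilon^2R=\mathcal G+O(\tau^4)=O(\tau^4)$. Finally, $X'(0)\notin\R X(0)$ for small $\varepsilon$. Otherwise, the logarithmic derivatives of all $F_a^0$ along $\dot z$ would agree in the limit, whereas $\dot z\notin\R z$.
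\end{proof}

These properties persist if $\Pi$ and the base point of the curve are moved slightly. Note that $\dim\cW(\Pi)=19$, so the map $X$ has rank at least $14$ on it. Let $\ell:=m_2(\cdot,0)-m_1$. This is a linear form close to $14z_6-36z_7$.

\begin{lemma}\label{lem:span}
For an open dense set of nearby planes $\Pi$, every linear form in $z$ that vanishes on $\cW(\Pi)$ lies in $\Pi+\R\ell$.
\end{lemma}
\begin{proof}
Consider the connected manifold $\cY:=\{m_1=m_2=0,\ d_zS(z)=0\}$ near $(z^*,0)$, and let $\mathcal V$ be the Zariski closure of its $z$-projection. This is an irreducible cone of dimension at least five. The points with $X=0$ show that its span contains $\ker\ell$.

We claim that for generic $\Pi$, the projection of $\cW(\Pi)$ contains an open piece of $\mathcal V\cap\Pi^\perp$. For fixed $z$, the hypersurface $\{X:d_zS(z)=0\}$ is mapped submersively to $z^\perp$ by $d_zS$. If $dm_2$ vanishes on these hypersurfaces at all points of $\cY$, then $\cY$ is a union of them, and the claim is clear. Otherwise, take a generic point of $\cY$. For a generic plane $\Pi\subset z^\perp$ through $d_zS$, the form $dm_2$ is non-zero on $\{X:d_zS\in\Pi\}$. So the equation $m_2=0$ does not restrict $z$, and the claim follows again.

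A general hyperplane section of an irreducible non-degenerate projective variety of dimension at least two is irreducible and non-degenerate \cite[Proposition~18.10]{Ha92}. We apply this twice in the span of $\mathcal V$.
\end{proof}

At the base point, write $d_zS=D_1\Theta_1+D_2\Theta_2$ with $D_i>0$ and a basis $\Theta_1,\Theta_2\in\mathcal C\times\R_+^3$ of $\Pi$. Put $\beta z:=(\beta_1z_1,\ldots,\beta_4z_4,0,0,0)$. We may assume that
\begin{equation}\label{eq:overlap}
\Theta_1(\beta z)\ne0,\qquad\Theta_2(\beta z)\ne0,\qquad\Delta_b(\beta z)\ne0.
\end{equation}
For the first two, add $\zeta/D_1$ and $-\zeta/D_2$ with a small $\zeta\in z^\perp$. For the third, note that one of the four independent forms of $E_0'$ is non-zero on $\beta z^0$, and take this one as the first form in Paragraph~\ref{par:first}.

All conditions so far are open. So by Lemma~\ref{lem:waves} with even parity, we may assume after rescaling that
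\[\Theta_i=\Theta_i'+[l_{i5}]z_5+[l_{i6}]z_6+[l_{i7}]z_7,\]
where $\Theta_i'$ is a form belonging to a module $E_i'$ and the spins are large and even. Put $\cW:=\cW(\Pi)$. For $i=1,2$, let $E_i$ be the tensor product of $E_i'$ with modules of the common factors of spins $e$, $l_{i6}/2$, $l_{i7}/2$, where $e$ is large. Let $\varphi_i$ be the $\Gamma$-invariant Hermitian unit eigenvector in $\End E_i$ with these spins and eigenvalue $\Theta_i$, and let $\pm k,\pm rk$ be its weights.

We look for $h_i=\exp\varphi$ with $\varphi$ having only these weights. By Lemma~\ref{lem:waves}~(iii), this class is the fixed set of $\ker k\cap\ker rk\subset T$ and of the symmetry $\varphi\mapsto-t\cdot\varphi$ of the energy, where $t\in\exp(\R e_8)$ and $k(t)=-1$. So it suffices to vary within the class.

If another eigenvalue $\Theta$ of the class vanished on $\cW$, then $\Theta-\Theta_i\in\Pi+\R\ell$ would have zero $(z_3,z_4)$-part. So it would be close to a multiple of $\ell$, and its coefficients of $z_6$ and $z_7$ would have opposite signs. This is impossible, because $l_{i6}$ and $l_{i7}$ are the largest spins in $\End E_i$. We move the base point such that none of these eigenvalues vanishes there.

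The contribution of $h_i$ to $\cL_0$ is
\[-\frac{n_i}2\sum g^{xy}\Bigl(\langle x\varphi,y\varphi\rangle+\frac1{12}\langle[\varphi,x\varphi],[\varphi,y\varphi]\rangle\Bigr)+O(n_i\varphi^6).\]
Put $\eta_i:=1/n_i$ and let the $\varphi_i$-component of $\varphi$ be $\sqrt{2D_i\eta_i}$. After eliminating the other components, the contribution is an analytic function
\[-D_i\Theta_i(z)-\eta_iD_i^2\chi_i(z)+O(\eta_i^2).\]
Up to a positive factor, $\chi_i$ depends on $e$ only through an additive positive multiple of the quotient \eqref{eq:comm}. So we can choose $e$ such that $\chi_1,\chi_2\ne0$ at the base point.

Thus, near the base point, the critical points of $\cL_0$ for fixed $X$ form a connected manifold $\cZ$ with coordinates $(w,m_1,m_2,\eta_1,\eta_2)$, where $w\in\cW$. For $\eta=0$, its equations are $z\in\Pi^\perp$ and $d_zS=\sum D_i\Theta_i$. Since $\chi_i\neq0$, the projection $z:\cZ\to\R^7$ is a submersion.

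\begin{lemma}\label{lem:generic}
At a generic point of $\cZ$ with $\eta>0$, the Hessian of $\cL_0$ in all slice variables but $z$ and $X$ is non-degenerate, and the Laplacian is invertible on invariant $V$-valued functions.
\end{lemma}
\begin{proof}
The blocks in Proposition~\ref{prop:first}~(i) are non-degenerate if $m_1m_2\ne0$. The other components of $\alpha$ have no private spins. Their determinants are rational functions of $z$ that are non-zero for Riemannian $z$.

For $h_i$, $i=1,2$, first let $\eta_i=0$. Then, $z$ fills an open subset of $\ker\Theta_i$, and by Lemma~\ref{lem:waves}~(iv), only $\varphi_i$ is generically in the kernel. This direction becomes non-degenerate for small $\eta_i>0$, since $\chi_i\ne0$.

In all remaining cases, the operator is the Laplacian on non-constant invariant functions. An eigenvalue has the form $\Theta(z)+\sum[l_a]p_a$ with even $l_a\le2j_a$. With $\theta^2:=[l_b]/[j_b]$, it equals
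\[\Theta(z)-\theta^2\Delta_b(z)+\sum_{a<b}([l_a]-6\theta^2)p_a.\]
Vary $X$ while fixing $z$ and $d_zS$. At $X=0$, this means fixing the sums of $X_aF_a^0$ over the seven triples. By Lemma~\ref{lem:sign}, the eigenvalue has non-zero derivative unless $([l_a]-6\theta^2)/([j_a]+2c_0)$ is constant on each triple. There are only finitely many $(l_a)$, all known before $\varepsilon$ was chosen, so the same holds at our base point. In the exceptional case, Proposition~\ref{prop:first}~(ii) gives $[l_a]=6\theta^2$ for all $a<b$, and the eigenvalue is the linear form $\Theta-\theta^2\Delta_b$. If it is zero, then $\theta$ is an integer by Lemma~\ref{lem:waves}~(ii). As $l_b\le2j_b$ is even, this forces $\theta=0$, so the function is constant.
\end{proof}

\subsection{Curvature of the fibers}\label{par:fiber}

Near a point as in Lemma~\ref{lem:generic}, we can eliminate the slice variables other than $z,X$ for small $\sqrt s$. Let $t\in\exp(\R e_8)$ act by $(-1)^{k_3/4}$ on the $T_4$-fixed vectors. Because of the parities chosen in Lemma~\ref{lem:waves}, our critical points of $\cL_0$ are fixed by $t$ followed by $-1$ on $V$. This map replaces $\sqrt s$ by $-\sqrt s$. So the reduced scalar curvature has the form
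\begin{equation}\label{eq:reduced}
S_n(z,X)+s\,Q(z,X,\kappa,u)+O(s^2),\qquad Q=\cL_2-\tfrac12(d^2\cL_0)^{-1}(d\cL_1,d\cL_1).
\end{equation}
We need a critical point of $Q$ in $(\kappa,u)$.

\begin{lemma}\label{lem:source}
The second term of $Q$ is the sum of $\sum_\nu\pm\kappa^{-1}(J_\nu,J_\nu)/m_\nu$ and a quadratic form in the transported brackets. The following are true:
\begin{enumerate}
\item The equivariant maps $J_\nu:V\to U_\nu$ and the coefficients of the quadratic form are independent of $(\kappa,u)$ and analytic in $(w,m,\sqrt\eta)$ near $m=\eta=0$.
\item The quadratic form involves no bracket with values in a copy of $U_1$ or $U_2$.
\item $J_1$ is non-zero on each $\su(E_i)$, and $J_2$ is non-zero exactly on $\su(E_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We differentiate \eqref{eq:L1}, using that $\alpha$ has values in $W_1\oplus\ldots\oplus W_{21}$. The derivatives in $h_0$ and in the components of $\gamma$ between passive modules vanish because $d^*\alpha=0$. Those in $h_1,h_2$ vanish because $\alpha$ acts trivially on $P_1,P_2$. The trace over $P_i$, $i=1,2$, contributes a functional of $\dot\alpha$ that is $n_i$ times an even function of $\varphi$. It is therefore analytic in $\eta_i$, and its weights $k'$ have $k_3'\in2k_3\Z$. By Lemma~\ref{lem:waves}~(iii), it only sees stationary forms. All other derivatives lie in the blocks of Proposition~\ref{prop:first}~(i). By that proposition and Lemma~\ref{lem:point}, the inverse Hessian is regular on all these directions, except for simple poles along the resonant forms. Note that the spins $(l,4,2)$ without private spins give the non-zero eigenvalue $-6\sum p_a+O(\varepsilon)$.

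Neither $U_1$ nor $U_2$ occurs in $W_a\otimes W_{a'}$ unless $a=a'=b$. For $a=a'<b$, this follows from $l>4$, and otherwise from the private spins. This proves (ii). It also shows that in the block of $U_\nu$, $d\cL_1$ consists only of the traces of $\mathcal J_x\operatorname{ad}\dot\alpha_y$ over $W_b$, $P_1$, and $P_2$. Since $\kappa$ is scalar on $W_b$, these are fixed linear functionals of $\kappa^{-1/2}\dot\alpha$. This gives the polar part and (i).

For (iii), the $W_b$-block of $\mathcal J_x$ is $\pm2\sinh^2(A_b)\,w_b\wedge xw_b$, and on $E_i$, the skew-Hermitian part of $\mathcal J_x$ is $\pm\frac12[\varphi,x\varphi]+O(\varphi^4)$. We test them on the resonant form with values in the copy $\su(3)\otimes\bigotimes\mathfrak t^{l'}$ of $U_\nu$ in $\su(E_i)$. For a wave $f\otimes\bigotimes Y_j$, the result is a non-zero multiple of
\[\sum g^{xy}\langle(\beta x)\cdot f,\,y\cdot f\rangle\prod\tr(Y_{l'}Y_j^2).\]
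This is non-zero by \eqref{eq:overlap} and \eqref{eq:trace}. For $W_b$, this remains true at our base point since $\varepsilon$ is small.
\end{proof}

Let $\mathfrak j=\mathfrak j_1\oplus\mathfrak j_2\subset V$ be the sum of the images of the adjoints of $J_1,J_2$, and let $V':=\ker J_1\cap\ker J_2$ be its orthogonal complement.

\begin{lemma}\label{lem:radical}
If $v\in V'$ and $[v,V']\perp\mathfrak j$, then $v=0$.
\end{lemma}
\begin{proof}
The space $[v,\mathfrak j]$ is orthogonal to $V'$ and to $\mathfrak k$, so $v$ normalizes $\mathfrak j$. It then normalizes $\mathfrak j_2=\mathfrak j\cap\su(E_0)$, and hence $\mathfrak j_1$. By Lemma~\ref{lem:normalizer}, the component of $v$ in each $\su(E_i)$ is the image of an element of $\mathfrak k$. Since $\mathfrak j_1$ projects injectively to each $\su(E_i)$, these three elements act in the same way on $U_1$. Thus, $v\in\mathfrak k$.
\end{proof}

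\begin{proposition}\label{prop:fiber}
Let $n$ be large, let the $n_i/n$ and $x_1,x_2$ be close to $1$, and let $w$ be close to the base point. Then, the equations $d_{\kappa,u}Q=0$ and $\kappa^{-1}(J_\nu,J_\nu)=1/x_\nu$ have a non-degenerate solution $(m_1,m_2,\kappa,u)$, with $m_\nu$ of exact order $n^{-3}$. The map $(w,x,n_0,n_1,n_2)\mapsto(w,m,\eta)\in\cZ$ is a submersion.
\end{proposition}
\begin{proof}
Let $\pi':V\to V'$ be the orthogonal projection. We write
\[\kappa=x_1|J_1|^2+x_2|J_2|^2+n^{-1}y\circ\bigl(\pi'-\vartheta(J_1,J_2)\bigr),\]
where $y$ is an invariant scalar product on $V'$ and $\vartheta:U_1\oplus U_2\to V'$ is equivariant. We replace $u_i$ by $u_i/n$ and write the polar part of $Q$ as $-n^3\sum\Lambda_\nu/x_\nu$, so that $m_\nu=\mp1/(n^3\Lambda_\nu)$.

By \eqref{eq:scal}, $\cL_2$ consists of the following terms.
\begin{itemize}
\item The Killing form on $P_i$ gives a positive multiple of $n_i(n_i+\dim E_i)\,n\tr(h_i^{-1})/u_i$.
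\item The brackets $P_i\times P_i\to V$ give $-n_in^2/u_i^2$ times the contraction of the metric of $V$ with a tensor that is positive definite on $\su(E_i)^*$ and $K$-invariant for $h_i=1$.
\item The brackets $V\times V\to V$ give $-\frac14$ times their squared norm. Their arguments are contracted with the $V$-block of the inverse metric. This block is $\kappa^{-1}$ on the passive modules, and on each $W_a$ it is $\kappa^{-1}$ times a fixed positive definite tensor.
\item The remaining terms are linear in $\kappa^{-1}$, with bounded coefficients since $h_i-1=O(n^{-1/2})$.
\end{itemize}
In a $\kappa$-orthonormal frame, the brackets $V'\times V'\to V/V'$ have size $n$, and all other brackets in Lemma~\ref{lem:source} have size $O(n^{1/2})$. Hence, $Q=n^3Q_3+n^2Q_2$, where $Q_3$ and $Q_2$ are analytic in $n^{-1/2}$ and $Q_3$ is independent of $(y,\vartheta)$. It suffices to find a non-degenerate solution of $d_{x,u}Q_3=0$, $d_{y,\vartheta}Q_2=0$ for $n=\infty$. There,
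\[Q_3=\sum_{i=0}^2\Bigl(\frac{a_i}{u_i}-\frac{b_{i1}x_1+b_{i2}x_2}{u_i^2}\Bigr)-\frac{\Lambda_1}{x_1}-\frac{\Lambda_2}{x_2},\]
where $b_{12}=b_{22}=0$ and all other constants are positive. Moreover, $a_i$ is proportional to $(n_i/n)^2$ and $b_{i\nu}$ to $n_i/n$. The non-degenerate solution for $(u,\Lambda)$ is
\[u_i=2(b_{i1}x_1+b_{i2}x_2)/a_i,\qquad\Lambda_\nu=x_\nu^2\sum\nolimits_ib_{i\nu}/u_i^2>0.\]
These formulas also show that $(n_0,x_2)\mapsto(\Lambda_1,\Lambda_2)$ has rank two.

Next, $-Q_2$ is the sum of two terms. The first is the trace of $y\circ(\pi'-\vartheta(J_1,J_2))$ with respect to a fixed invariant scalar product. The second is the squared norm of the bracket $V'\times V'\to V/V'$, up to a positive factor. Only the first term involves $\vartheta$, and it has a non-degenerate minimum at a value of $\vartheta$ that is independent of $y$.

For $y$, we argue as in Kempf--Ness theory \cite{KN79}. Along a geodesic $y\exp(\tau C)$, both terms are sums of exponentials in $\tau$ with non-negative coefficients, and the first has positive second derivative. If their sum stays bounded as $\tau\to\infty$, then $C\le0$, and the bracket vanishes whenever one argument lies in a negative eigenspace of $C$. So $C=0$ by Lemma~\ref{lem:radical}. Thus, $-Q_2$ is proper and has a non-degenerate minimum.
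\end{proof}

\subsection{Return to the compact group}\label{par:end}

The solutions in Proposition~\ref{prop:fiber} are non-degenerate solutions of algebraic equations in the entries of the metric and the $n_i$. So they depend semialgebraically on $(w,x,n_0,n_1,n_2)$. Consider the set of $(n_0,n_1,n_2)$ for which the conclusion of Lemma~\ref{lem:generic} fails for all $(w,x)$. It is semialgebraic, and it has empty interior by the submersion property. Hence, it lies in an algebraic hypersurface, and we can choose arbitrarily large integers $n_i$ outside of it.

Fix such $n_i$ and a generic $x$. As $w$ varies, we get a manifold $\cW_n\subset\cZ$ on which $d_zS_n=0$ and $d_{\kappa,u}Q=0$. The map $(X,F)$ on it converges in $C^\infty$ to that on $\cW$ as $n\to\infty$. By Lemma~\ref{lem:osc}, $\cW_n$ contains an osculating curve, and we may assume that Lemma~\ref{lem:generic} applies at its base point.

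We now make $X_b$ positive. By non-degeneracy, $\cW_n$ extends to small $\xi_b$, and $F_b>0$ by Lemma~\ref{lem:sign}. Let $R(X)$ be a potential for the curve, and let $R_1(X,Z)$ be a potential in $22$ variables that contains the term $1/Z$. For small $\delta>0$, we lift the curve by putting $X_b=\delta Z$, where $Z(\tau)>0$ is determined by $F_b+\partial_ZR_1=0$. For the potential $R+\delta R_1(X,X_b/\delta)$, the last component of $\varrho$ vanishes identically. The remaining equations \eqref{eq:osc} tend to the old ones as $\delta\to0$. So they can be solved by a small change of the coefficients of $R$, and the lifted curve is osculating in all $22$ variables.

Finally, we divide the $(\kappa,u)$-derivative of \eqref{eq:reduced} by $s$. At $s=0$, the equations for a partial solution become $d_zS_n=0$ and $d_{\kappa,u}Q=0$. They are cut out transversally, by the submersion $X\mapsto d_zS$ and by Proposition~\ref{prop:fiber}. So for small $s>0$, the implicit function theorem yields an analytic manifold of partial solutions on $G/H$, on which $(X,F)$ is $C^\infty$-close to the previous map. These metrics are Lorentzian, since the base is Lorentzian and the fibers are Riemannian. The manifold contains an osculating curve by Lemma~\ref{lem:osc}, and $X$ has rank at least $14$ on it. This completes the proof of Theorem~\ref{th:family}, and hence of Theorem~\ref{th:main}.

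\end{document}
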